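\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sh}{sh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The 3D index of closed 3-manifolds]{Counterexamples to the invariance of the 3D index of closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed 3-manifold obtained by Dehn filling a one-cusped hyperbolic manifold. Gang and Yonekura defined the 3D index of $M$ as an infinite sum of $q$-series attached to this filling. The sum is expected to depend only on $M$, and Gang conjectured that it vanishes for lens spaces and detects hyperbolicity. We show that these statements are false, even if only convergent sums are allowed. We present three infinite families of hyperbolic knots in $S^3$ for which the sum attached to the meridian converges, and equals $0$, $2$ and $-2+4q+\cdots$, respectively. The proof is based on a constant term representation of the index.
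\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The 3D index, introduced by Dimofte, Gaiotto and Gukov \cite{DGG}, is assembled from the $q$-hypergeometric series
\begin{align}
I_\Delta(m,e)=\sum_{k\geq \max(0,-e)}\frac{(-1)^kq^{k(k+1)/2-(k+e/2)m}}{(q;q)_k(q;q)_{k+e}}, \quad m,e\in\Z.
\end{align}
As usual, $(a;q)_n=\prod_{0\leq k<n}(1-aq^k)$ for $0\leq n\leq\infty$. All series in this paper are formal, and a sum of Laurent series in $q^{1/2}$ is said to converge if the orders of its terms tend to infinity.

Let $\T$ be an ideal triangulation of a cusped hyperbolic 3-manifold $N$. Suppose that $\T$ has a semi-angle structure, i.e., nonnegative dihedral angles with sum $\pi$ at each vertex of each tetrahedron and sum $2\pi$ around each edge. The 3D index is then a family of series $I_\T^\gamma\in\Z((q^{1/2}))$ labelled by $\gamma\in H_1(\partial N;\Z)$. For a slope $s$ on a boundary torus $T$ and $\gamma\in H_1(T;\Z)$, we put
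\begin{align}\label{kernel}
\K_s(\gamma):=\frac{(-1)^{|\gamma|}}{2}\times\begin{cases} q^{|\gamma|/2}+q^{-|\gamma|/2}, & s\cdot\gamma=0,\\ -1, & s\cdot\gamma=\pm2,\\ 0, &\text{otherwise},\end{cases}
\end{align}
where $|\gamma|$ is the greatest common divisor of the coordinates of $\gamma$ in an integral basis. Gang and Yonekura \cite{GY} predicted that Dehn filling along $s$ acts on the index by summation against $\K_s$. Celoria, Hodgson and Rubinstein \cite{CHR} proved this for layered fillings which leave at least one cusp unfilled. When $N$ has only one cusp, the sum
\begin{align}\label{Z-defn}
Z(\T,s):=\sum_{\gamma\in H_1(\partial N;\Z)}\K_s(\gamma)I_\T^\gamma
\end{align}
was proposed in \cite{GY} as the 3D index of the closed manifold $M=N(s)$. Its expected properties were formulated by Gang \cite[Section 2]{Gang}.

\begin{conj}\label{conj}
With the above notation, the following hold.
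\begin{enumerate}
\item The series $Z(\T,s)$ depends only on $M$.
\item If $M$ is hyperbolic, then $Z(\T,s)$ is an infinite series $1+\cdots$. Otherwise it equals $0$ or $1$, or it diverges.
\item If $M$ is a lens space, $S^3$ included, then $Z(\T,s)=0$.
\end{enumerate}
\end{conj}

Gang based an algorithm for finding exceptional slopes on this conjecture and tested it on the knots $4_1$ and $5_2$ and on the manifold $m003$. Choi, Gang and Kim \cite{CGK} supported (3) by physical arguments. Extensive computations in \cite{CHR}, including exact evaluations for some surgeries on $3_1$ and $4_1$, gave consistent values; see also \cite[Section 4]{Celoria}. Recently, Gang, Jeong, Kim and Lee \cite{GJKL} introduced a refinement of \eqref{Z-defn} and checked its invariance in many examples. As far as we know, no two convergent sums \eqref{Z-defn} with the same $M$ had been found to differ.

Our aim is to show that such sums exist already for $M=S^3$.

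\begin{theorem}\label{thm-main}
For each row of Table \ref{tab-main}, there are infinitely many hyperbolic knots in $S^3$ with the following property. The knot exterior has an ideal triangulation $\T$ with a semi-angle structure such that, for the meridian $\mu$, the sum $Z(\T,\mu)$ converges and is as stated in that row.
\end{theorem}

\begin{table}[htbp]
\begin{tabular}{c|cc}\hline
Example & $Z(\T,\mu)$ & Reference\\ \hline
1 & $0$ & Theorem \ref{thm-1}\\
2 & $2$ & Theorem \ref{thm-2}\\
3 & $-2+4q+O(q^{3/2})$ & Theorem \ref{thm-3}\\ \hline
\end{tabular}
\\[2mm]
\caption{Three values of the 3D index of $S^3$}\label{tab-main}
\end{table}

Thus each of the three parts of Conjecture \ref{conj} fails. Part (1) cannot be repaired by discarding divergent sums, and by Example 3, part (2) cannot be repaired by admitting constants other than $0$ and $1$.

The knots are obtained by filling manifolds glued from regular ideal octahedra. We write the index of these manifolds as a product of constant terms of infinite products. The contributions of the first two cases of \eqref{kernel} then have the same integrand and appear to cancel. However, some poles pinch the contour, and the terms which they leave behind can be evaluated.

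Section \ref{sec-pre} contains some identities and the facts on the 3D index that we use. In Section \ref{sec-integral} we construct the knots and derive the constant term formula. The three examples are treated in Section \ref{sec-examples}.

\section{Preliminaries}\label{sec-pre}

\subsection{Auxiliary identities}
We write $p=-q^{1/2}$, and the order of a series always means its order in $p$. The function $J(a,b,c):=p^{-b}I_\Delta(b-c,a-b)$ is symmetric in $a,b,c$, and $J(a+1,b+1,c+1)=p^{-1}J(a,b,c)$. For $S,S'\in\Z^3$ it satisfies the pentagon identity
\begin{align}\label{pentagon}
J(S)J(S')=\sum_{l\in\Z}q^l\prod_{1\leq i<k\leq3}J(l,S_i+S_k',S_k+S_i').
\end{align}
Its generating function is
\begin{align}\label{Gamma}
\Gamma(m,u):=(p/u)^{m/2}\sum_{e\in\Z}J(e,0,m)u^e=(p/u)^{m/2}\frac{(q^{1+m/2}/u;q)_\infty}{(q^{m/2}u;q)_\infty}.
\end{align}
These facts can be found in \cite{DGG,Garoufalidis,GHRS}. They imply
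\begin{align}\label{reflection}
\Gamma(-m,u)=\Gamma(m,u), \qquad \Gamma(m,pu)\Gamma(m,p/u)=1.
\end{align}
In particular, we may always replace $m$ by $|m|$ before expanding the product in \eqref{Gamma}.

For $S\in\Z^3$ let $\sh(S):=(S_2-S_3,S_3-S_1,S_1-S_2)$ and $y^S:=y_1^{S_1}y_2^{S_2}y_3^{S_3}$. We need a known generating function form of \eqref{pentagon} (cf.\ \cite{DGG,KSV}). We include the proof to fix the normalization.

\begin{lemma}\label{lem-pair}
Let $y_1,y_2,y_3$ be monomials of positive order with $y_1y_2y_3=p$, and let $h\in\Z^3$ satisfy $h_1+h_2+h_3=0$. We have
\begin{align}
\sum_{\substack{S,S'\in\Z^3/\Z(1,1,1)\\ \sh(S-S')=h}}y^{S+S'}J(S)J(S')=\Gamma(h_1,y_1^2)\Gamma(h_2,y_2^2)\Gamma(h_3,y_3^2).
\end{align}
\end{lemma}
\begin{proof}
The right side is $\sum_{n\in\Z^3}\prod_k y_k^{2n_k-h_k}J(n_k,0,h_k)$. Fix $g\in\Z^3$ with $\sh(g)=h$, and take representatives $S'=(S_1',S_2',0)$ and $S=S'+g$. The substitution
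$$n=(l-S_3-S_2',\ l-S_1-S_3',\ l-S_2-S_1')$$
is a bijection between $n\in\Z^3$ and $(l,S_1',S_2')\in\Z^3$. It turns the summand into $y^{S+S'}$ times the summand of \eqref{pentagon}.
\end{proof}

We call a Laurent series in $p^{1/2}$ \emph{regular} if each coefficient is a Laurent polynomial in the other variables and their square roots. Let $\sigma:=1-\tau^2$, and write $f\equiv g$ if $f-g$ is $\sigma$ times a regular series. We define
\begin{gather*}
P(z,A):=\frac{1}{(1-zA)(1-z/A)}, \qquad D(A):=1-\frac{A^2+A^{-2}}{2},\\
\Pi(z):=\sigma(1-z^2)P(\tau/z,B).
\end{gather*}
Rational functions are expanded in the region $|A|=|B|=|C|=1$, $|\tau|<|z|,|w|<1$, and $\CT$ denotes the constant term. Clearing denominators gives
\begin{align}
\frac{1-\tau/u}{1-\tau u}&=-\frac{\tau}{u}+\frac{\sigma}{1-\tau u}, \label{split-1}\\
\frac{(1-\tau zB)(1-\tau z/B)}{(1-\tau B/z)(1-\tau/(Bz))}&=z^2+\Pi(z). \label{split-2}
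\end{align}
The left side of \eqref{split-2} is inverted by $z\mapsto1/z$. Hence
\begin{align}\label{PiPi}
\Pi(z)\Pi(1/z)=-z^{-2}\Pi(z)-z^2\Pi(1/z).
\end{align}

\begin{lemma}\label{lem-CT}
Let $f$ be a regular series with integral exponents, and let $\eps=\pm1$.
\begin{enumerate}
\item The series $\CT_A fD(A)P(z,A)$ is regular. Its value at $z=\eps$ is
$$\CT_A\big(1+\tfrac{\eps}{2}(A+A^{-1})\big)f|_{z=\eps}.$$
\item We have $\CT_A fD(A)P(z,A)P(w,A)=f^*/(1-zw)$, where $f^*$ is regular and $f^*|_{z=w=\eps}=f|_{z=w=A=\eps}$.
\item We have $\CT_z f\Pi(z)\equiv0$ and $\CT_z f\Pi(z)/(1-zw)\equiv f|_{z=1/w}\Pi(1/w)$.
\item We have $\CT_{z,C}f\Pi(z)P(z,C)\equiv0$. The series
$$\CT_{z,w,B,C}\,f\,\Pi(z)P(z,C)\,\Pi(w)P(w,C)$$
is regular, and its value at $\tau=1$ is $\sum_{\eps=\pm1}f|_{\tau=1,\,z=w=B=C=\eps}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f$ is a Laurent polynomial. Let $\chi_l=A^l+A^{l-2}+\cdots+A^{-l}$. Then $P(z,A)=\sum_{l\geq0}z^l\chi_l$ and $\CT_AD(A)\chi_k\chi_l=\delta_{k,l}$. For (1) and (2) we may symmetrize in $A$, so it suffices to take $f=\chi_l$. The two constant terms are then $z^l$ and $(z^l+z^{l-1}w+\cdots+w^l)/(1-zw)$, and the assertions follow.

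For a Laurent polynomial $g$, the series $\CT_zgP(\tau/z,B)$ is a Laurent polynomial, and $g-g|_{z=1/w}$ is divisible by $1-zw$. Therefore,
\begin{align}\label{one-pole}
\sigma\CT_z\frac{gP(\tau/z,B)}{1-zw}\equiv\sigma g|_{z=1/w}P(\tau w,B).
\end{align}
This proves (3).

Finally, let $P_\pm=P(\tau C^{\pm1},B)$. Since $(1-z^2)P(z,C)=\frac{1}{1-zC}+\frac{1}{1-z/C}-1$, we deduce from \eqref{one-pole} that
$$\CT_zf\Pi(z)P(z,C)\equiv\sigma f|_{z=1/C}P_++\sigma f|_{z=C}P_-.$$
If a Laurent polynomial is multiplied by a power of $P_+$, or by a power of $P_-$, then the constant term in $C$ is a Laurent polynomial. This gives the first claim of (4). Treating $w$ in the same way, we see that the second series in (4) is congruent to
$$\CT_{B,C}\big(f|_{z=1/C,\,w=C}+f|_{z=C,\,w=1/C}\big)\sigma^2P_+P_-.$$
Now $\sigma^2P_+P_-=\sum_{i,k\in\Z}\tau^{|i|+|k|}(BC)^i(B/C)^k$. Its coefficient of $B^lC^{l'}$ is a power of $\tau$ if $l+l'$ is even, and is zero otherwise. This proves the second claim.
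\end{proof}

\subsection{Basic facts about the 3D index}\label{sec-facts}
We use the description of the index by normal surfaces \cite{GHHR}; see also \cite[Section 2]{CHR}. In each tetrahedron $t$ of $\T$, number the three pairs of opposite edges compatibly with the orientation. A vector $S_t\in\Z^3$ assigns the \emph{shear} $\sh(S_t)_k$ to both edges of the $k$-th pair. A family $S=(S_t)$ is a \emph{$Q$-normal class} if the shears around each edge of $\T$ add up to zero.

The \emph{holonomy} of $S$ along a normal curve $\delta\subset\partial N$ is the sum of the shears at the corners cut off on the left of $\delta$, minus the sum at those cut off on the right. Up to a universal sign it equals $\partial S\cdot\delta$, and this defines $\partial S\in H_1(\partial N;\Z)$. We have
\begin{align}\label{index}
I_\T^\gamma=\sum_{\partial S=\gamma}p^{-\chi(S)}\prod_tJ(S_t),
\end{align}
where each $S_t$ is taken modulo $(1,1,1)$ and $\chi$ is the formal Euler characteristic. If $\T$ is geometric for the complete structure, with dihedral angles $\vartheta_{tk}$, then $-\chi(S)=\sum\vartheta_{tk}S_{tk}/\pi$ \cite[Appendix A]{GHHR}. In \cite{GHHR} the sum \eqref{index} is further split by the class of $S$ in $H_2(N,\partial N;\Z/2)$. This makes no difference for link exteriors in $\Z/2$-homology spheres, where that class is determined by $\partial S$.

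The sum \eqref{index} converges if $\T$ is 1-efficient. A cusp is \emph{standard} if it is the cone over a once-punctured torus made of two ideal triangles. We will use the following results.
\begin{enumerate}
\item[(F1)] A triangulation of a cusped hyperbolic manifold with a semi-angle structure is 1-efficient \cite{KR,GHRS}. A 2--3 move between 1-efficient triangulations preserves the index \cite{Garoufalidis,GHRS,GHHR}.
\item[(F2)] Let $\T$ have at least two cusps, and let the cusp $T$ be standard. Let $\T(s)$ be obtained by replacing it with the layered solid torus with meridian $s$. If $\T$ and $\T(s)$ are 1-efficient, then
$$I_{\T(s)}^\omega=\sum_{\gamma\in H_1(T;\Z)}\K_s(\gamma)I_\T^{\omega+\gamma}$$
for each class $\omega$ on the other cusps. This is the main theorem of \cite{CHR}. It rests on an identity between the relative indices of the two pieces \cite[Section 8]{CHR}, which does not involve $\omega$.
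\item[(F3)] Let $s_1,s_2,s_3$ be the slopes of the boundary edges of a layered solid torus with meridian $s$. Suppose that the Farey edge $s_1s_2$ separates $s_3$ from $s$, and that $s_1s_2s$ is not a Farey triangle. Let $\theta_1,\theta_2\geq0$ and $0<\theta_3<\pi$ have sum $\pi$. If $\sum_k|s\cdot s_k|\theta_k>2\pi$, then the solid torus has an angle structure with exterior dihedral angles $\theta_k$ \cite[Section 3.3]{GS}.
\end{enumerate}

\section{A constant term formula for the index}\label{sec-integral}

\subsection{The knots}
Let $\Oc$ be a regular ideal octahedron whose pairs of opposite vertices are $\{K,K'\}$, $\{A,C\}$ and $\{B,B'\}$. We color the four faces
\begin{align}\label{faces}
1:KAB,\qquad 2:K'AB',\qquad 3:K'CB,\qquad 4:KCB'
\end{align}
black and the others white. A \emph{block} consists of two copies $\Oc^+$ and $\Oc^-$ glued by the identity along the white faces. These are the blocks used by Costantino and Thurston \cite{CT}.

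Take $n\geq1$ blocks. We pair face 1 with face 2 in the first block, and face 3 with face 4 in the last block. For $1\leq i<n$, we pair faces $3,4$ of block $i$ with faces $1,2$ of block $i+1$, respectively. Each black face of $\Oc^\pm$ is glued to its partner in $\Oc^\mp$, with the vertices matched in the order \eqref{faces}. The gluing maps are restrictions of rotations of $\Oc$, and four right angles meet at each edge. Hence the result is a complete orientable hyperbolic manifold $Y_n$. Cutting each octahedron into four tetrahedra around the axis $KK'$ gives a geometric triangulation $\T_n$.

There are $n+3$ cusps. All vertices $K,K'$ lie on one cusp $T_K$, and all vertices $B,B'$ lie on one cusp $T_B$. The vertices $A$ and $C$ of block $i$ lie on cusps $T_{i-1}$ and $T_i$, respectively. The link of a vertex in a block is an annulus made of two squares. Each cusp torus $T_v$ is a cycle of $\nu_v$ such annuli, where
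$$\nu_0=\nu_n=1,\qquad \nu_1=\cdots=\nu_{n-1}=2,\qquad \nu_B=\nu_K=2n.$$
Let $\mu_v$ be the core of one of these annuli, and let $\lambda_v$ be the multicurve which crosses every square once, from one black side to the other. We orient them in Section \ref{sec-formula}, by the same local rule on all cusps. Every black gluing exchanges $\Oc^+$ and $\Oc^-$, so $\lambda_v$ is connected if and only if $\nu_v$ is odd. Thus the coordinates $(a,e)=(\gamma\cdot\mu_v,\frac12\gamma\cdot\lambda_v)$ identify $H_1(T_v;\Z)$ with
$$\{(a,e): a\in\Z,\ e\in\nu_va/2+\Z\},$$
and the intersection form is $\pm(ae'-a'e)$.

For $v\neq K$, let $s_v$ be the slope with $e/a=r_v$, where
\begin{align}\label{slopes}
r_1\in\frac{\nu_1}{2}+\frac13+\Z,\qquad r_v\in\frac{\nu_v}{2}+\Z\ \ (v=0,2,\dots,n),\qquad r_B=\frac1{12}-\sum_{v=0}^nr_v.
\end{align}
Thus $s_1=(3,3r_1)$, $s_B=(4,4r_B)$, and $s_v=(1,r_v)$ for the other $v$. Let $N_n$ be the one-cusped manifold obtained by filling $Y_n$ along these slopes.

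\begin{lemma}\label{lem-S3}
The manifold $N_n$ is the exterior of a knot in $S^3$ with meridian $\mu_K$.
\end{lemma}
\begin{proof}
The black faces and the squares of a truncated octahedron form a neighborhood, in its boundary, of a complete graph on four vertices. Hence a truncated block is the exterior of this planar graph in $S^3$, and the cores of its annuli are the meridians of the six edges. Filling $T_K$ along $\mu_K$ erases the two opposite edges corresponding to $K$ and $K'$. The block becomes the exterior of an unknotted 4-cycle. This is a solid torus fibered by the meridians of the cycle, and the black faces become four vertical annuli.

It follows that $Y_n(\mu_K)$ is a circle bundle over a connected surface with Euler characteristic $n-2n=-n$ and $n+2$ boundary circles. Such a surface is planar. The white faces extend to the two discs bounded by the 4-cycle in each block. These discs form a horizontal surface whose boundary is parallel to the $\lambda_v$. So $N_n(\mu_K)$ is Seifert fibered over $S^2$, with two exceptional fibers of orders $3$ and $4$ and with Euler number $\pm(r_B+r_0+\cdots+r_n)=\pm\frac1{12}$. It is therefore a lens space whose first homology has order $3\cdot4\cdot\frac1{12}=1$.
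\end{proof}

\begin{lemma}\label{lem-tri}
If $r_0,\dots,r_n$ are sufficiently large, then $N_n$ is hyperbolic and has a triangulation $\T$ with a semi-angle structure such that
\begin{align}\label{filled}
I_\T^\omega=\sum_{\gamma_B}\K_{s_B}(\gamma_B)\sum_{\gamma_0}\K_{s_0}(\gamma_0)\cdots\sum_{\gamma_n}\K_{s_n}(\gamma_n)I_{\T_n}^{\omega+\gamma_B+\gamma_0+\cdots+\gamma_n}.
\end{align}
\end{lemma}
\begin{proof}
We first make all cusps other than $T_K$ standard. We use only 2--3 and 3--2 moves inside convex ideal polyhedra, where flat tetrahedra are allowed. The dihedral angles then give a semi-angle structure at each step, and the index is unchanged by (F1).

Each tetrahedron of $\T_n$ has exactly one edge with no end on $T_K$. The four tetrahedra around such an edge form a regular ideal octahedron whose equator has all its vertices on $T_K$. A 2--3 move and a 3--2 move replace the edge by a diagonal of this equator. Now every tetrahedron has exactly one vertex off $T_K$. Those with a vertex on $T_v$ form the cone over a triangulation of the flat torus $T_v$ by halves of squares, which is a Delaunay triangulation.

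This triangulation can be reached from any one-vertex Delaunay triangulation of $T_v$ based at one of its vertices. Indeed, we insert the other vertices one at a time, and then flip edges whose opposite angles have sum at least $\pi$ (see \cite{BS}). If a new vertex falls on an edge, we regard it as lying in an adjacent triangle and flip that edge at once. Now put the cusp at $\infty$ in the upper half-space and run this process backwards. Undoing a flip is a 2--3 move, and undoing an insertion is a 3--2 move. In both cases the ideal tetrahedron spanned by the four points involved is split off from the bottom of the cone. At the end the cusp is standard.

The two triangles of its link are congruent and not obtuse. If their angles are $\vartheta_k$, then the exterior dihedral angles of the standard cusp are $\theta_k=\pi-2\vartheta_k\in[0,\pi)$. When $T_v$ is rectangular, either diagonal may be used, and we choose the one in the same quadrant as $s_v$. This ensures $\theta_3>0$ in (F3). Since at least two of the $\theta_k$ are positive, (F3) applies to all but finitely many slopes on each cusp. By Thurston's Dehn surgery theorem \cite{Thurston}, after finitely many further exclusions on each cusp, all the partial fillings are hyperbolic. These exclusions are avoided when $r_0,\dots,r_n$ are large. We now replace the standard cusps by layered solid tori one at a time. Each triangulation so obtained has a semi-angle structure, and \eqref{filled} follows from (F1) and (F2).
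\end{proof}

From now on $r_0,\dots,r_n$ are at least $10$ and are large enough for Lemma \ref{lem-tri}, and we put $Z_n:=Z(\T,\mu_K)$. As the $r_v$ tend to infinity, the volume of $N_n$ tends to that of $Y_n$ while staying smaller \cite{Thurston}. Hence each $n$ gives infinitely many knots.

\subsection{The index of $Y_n$}\label{sec-formula}
We denote the coordinates on $T_v$ ($0\leq v\leq n$), $T_B$ and $T_K$ by $(a_v,e_v)$, $(b,e_B)$ and $(x,k)$, respectively. We define
\begin{align}
E_{j,a}(z,A)&:=\Gamma(j+\tfrac a2,zA)\,\Gamma(j-\tfrac a2,z/A),\\
G_j(z)&:=\prod_{\eta,\eta'=\pm1}\Gamma\big({-j}+\tfrac{\eta b+\eta'x}{2},\,pB^\eta X^{\eta'}/z\big), \label{G-defn}\\
F_i&:=\CT_{z_i}E_{j_i,a_{i-1}}(z_i,A_{i-1})\,E_{j_i,a_i}(z_i,A_i)\,G_{j_i}(z_i),\quad 1\leq i\leq n. \label{F-defn}
\end{align}
Here $j_i\in\frac12\Z$, and we consider only parameters for which the first argument of every $\Gamma$ is an integer.

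\begin{theorem}\label{thm-integral}
For fixed $a_0,\dots,a_n,b,x$ we have
\begin{align}\label{integral}
\sum_{e_0,\dots,e_n,e_B,k}I_{\T_n}^\gamma A_0^{e_0}\cdots A_n^{e_n}B^{e_B}X^k=\sum_{j_1,\dots,j_n}F_1\cdots F_n,
\end{align}
where $\gamma$ is the class with the indicated coordinates.
\end{theorem}
\begin{proof}
Consider one block. Let tetrahedron $t$ of $\Oc$ be the one containing the black face $t$. Let its $l$-th pair of edges be the one containing the side of that face opposite to the $l$-th vertex in \eqref{faces}. The three angles are $\pi/2,\pi/4,\pi/4$. We orient $Y_n$ so that this numbering is positive in $\Oc^+$, and then it is negative in $\Oc^-$. If $S_t^\pm$ are the vectors on the two copies of $t$, then the shears are $\sh(S_t^+)$ and $-\sh(S_t^-)$. Their sum and difference are
$$h_t=\sh(S_t^+-S_t^-),\qquad d_t=\sh(S_t^++S_t^-).$$
The conditions at the two axes are $\sum_th_{t1}=0$ and $\sum_td_{t1}=0$. For an edge $\epsilon$ of $\Oc$, let $h(\epsilon)$ and $d(\epsilon)$ be the sums of the corresponding entries over the tetrahedra containing it.

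Orient $\partial\Oc$ so that the neighbors of $A$ are in the cyclic order $K,B,K',B'$. Suppose that we travel along a cusp and enter the annulus at a vertex through a given black face. Let $\epsilon_1,\dots,\epsilon_4$ be the edges at that vertex in cyclic order, with $\epsilon_1,\epsilon_2$ in the given face. An arc joining opposite sides of a square contributes to the holonomy the total shear at the two corners on its left. Hence, with a rule for orienting $\mu_v$ and $\lambda_v$ which is the same at all vertices, the holonomy of $\mu_v$ is $h(\epsilon_1)+h(\epsilon_2)$, and the annulus contributes $d(\epsilon_4)+d(\epsilon_1)$ to that of $\lambda_v$. These values are listed in Table \ref{tab-hol}. The directions of travel in the table are consistent along all cusps, except that they must be reversed at $K$ and $K'$ in every second block. In those blocks we replace $(x,X)$ by $(-x,1/X)$ below, which does not change \eqref{G-defn}.

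\begin{table}[htbp]
\begin{tabular}{c|ccc}\hline
Vertex & Entry face & $h(\epsilon_1)+h(\epsilon_2)$ & $d(\epsilon_4)+d(\epsilon_1)$\\ \hline
$A$ & 1 & $h_{22}-h_{12}$ & $d_{13}-d_{23}$\\
$C$ & 4 & $h_{32}-h_{42}$ & $d_{43}-d_{33}$\\
$B$ & 1 & $h_{33}-h_{13}$ & $d_{32}-d_{12}$\\
$B'$ & 4 & $h_{23}-h_{43}$ & $d_{22}-d_{42}$\\
$K$ & 1 & $h_{22}+h_{33}-h_{11}$ & $d_{12}+d_{43}-d_{31}$\\
$K'$ & 3 & $h_{42}+h_{13}-h_{31}$ & $d_{32}+d_{23}-d_{11}$\\ \hline
\end{tabular}
\\[2mm]
\caption{Holonomies in a block}\label{tab-hol}
\end{table}

The conditions at the remaining edges say that $h(\epsilon)+h(\epsilon')=0$ for matched sides $\epsilon,\epsilon'$ of paired black faces. This holds for the three sides if and only if it holds for the three sums of two sides. So these conditions just say that $h(\epsilon_1)+h(\epsilon_2)$ is constant along each cusp. For block $i$, write $(a,c,A,C)=(a_{i-1},a_i,A_{i-1},A_i)$. The third column of Table \ref{tab-hol} must equal $a,c,b,b,x,x$. The solutions of these equations and of $\sum_th_{t1}=0$ depend on one parameter $j$. They are given in Table \ref{tab-sol}, where we also define monomials $u_{t2}$ and $u_{t3}$.

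\begin{table}[htbp]
\begin{tabular}{c|cccc}\hline
$t$ & $h_{t2}$ & $h_{t3}$ & $u_{t2}$ & $u_{t3}$\\ \hline
1 & $j-a/2$ & $-j-b/2+x/2$ & $z/A$ & $X/(Bz)$\\
2 & $j+a/2$ & $-j+b/2-x/2$ & $zA$ & $B/(Xz)$\\
3 & $j+c/2$ & $-j+b/2+x/2$ & $zC$ & $BX/z$\\
4 & $j-c/2$ & $-j-b/2-x/2$ & $z/C$ & $1/(BXz)$\\ \hline
\end{tabular}
\\[2mm]
\caption{Parameters of the four pairs of tetrahedra}\label{tab-sol}
\end{table}

In the monomial $\prod_tu_{t2}^{-d_{t3}/2}u_{t3}^{d_{t2}/2}$, the exponent of $z$ is $\frac12\sum_td_{t1}$. So the last condition is imposed by taking $\CT_z$. When it holds, Table \ref{tab-hol} shows that the exponents of $A,C,B,X$ are the contributions of the block to $e_{i-1},e_i,e_B,k$. Multiplying this monomial by the block's share of $p^{-\chi(S)}$, we get $\prod_ty_t^{S_t^++S_t^-}$, where
$$y_{t1}^2=p/(u_{t2}u_{t3}),\qquad y_{t2}^2=p^{1/2}u_{t2},\qquad y_{t3}^2=p^{1/2}u_{t3}.$$
By Lemma \ref{lem-pair}, the block contributes $\sum_j\CT_z\prod_{t,l}\Gamma(h_{tl},y_{tl}^2)$. The factors with $l=1$ involve neither $j$ nor $z$. For $t=1,2$ they are $\Gamma(\frac{a+b-x}2,p(AB/X)^{\pm1})$, and for $t=4,3$ they are $\Gamma(\frac{c+b+x}2,p(CBX)^{\pm1})$. By \eqref{reflection}, those belonging to paired faces cancel. Replacing $z$ by $z/p^{1/2}$ in the other eight factors, we obtain \eqref{integral}.
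\end{proof}

\begin{rem}
Integral forms of the index go back to \cite{DGG,GK}. An integral of the same shape as \eqref{F-defn} represents the $6j$-symbol of the modular double \cite{TV}.
\end{rem}

\subsection{Convergence}
Let $\mathbf m=(a_0,\dots,a_n,b,j_1,\dots,j_n)$. For a series $f$ we put
$$\langle f\rangle_v:=\sum_e\K_{s_v}(a_v,e)\,[A_v^e]f,$$
where $(a_B,A_B)$ means $(b,B)$. By \eqref{kernel}, only terms with $|e-r_va_v|\leq2$ occur, and $\K_{s_v}(a_v,e)$ has order at least $-|a_v|$. Moreover, when $a_v=0$ we have
\begin{align}\label{zero-flux}
\langle f\rangle_v=\begin{cases}\CT_{A_v}f, & v=1,B,\\ \CT_{A_v}D(A_v)f, & \text{otherwise}.\end{cases}
\end{align}
Let $\langle f\rangle$ be the result of applying all $n+2$ of these functionals. We define
$$W(\mathbf m):=\langle F_1\cdots F_n\rangle|_{x=0,\ X=\tau/p},\qquad V(\mathbf m):=\langle F_1\cdots F_n\rangle|_{x=2}.$$
The series \eqref{G-defn} is regular as a function of $X$, and each coefficient of $E_{j,a}$ contains only finitely many negative powers of $z$. Hence $V(\mathbf m)$ is regular.

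\begin{lemma}\label{lem-conv}
The orders of $W(\mathbf m)$ and $V(\mathbf m)$ tend to infinity with $|\mathbf m|$. The same holds for each of the at most $3^{n+2}$ terms produced by the functionals.
\end{lemma}
\begin{proof}
Suppose that the order of such a term stays bounded above along a sequence with $|\mathbf m|\to\infty$. We may assume that $\mathbf m/|\mathbf m|$ converges. In this proof, $a_v,b,j_i$ denote the coordinates of the limit.

Give $p$ weight $1$, give $\tau$ (in $W$) or $X$ (in $V$) weight $0$, and give $z_i,A_v,B$ real weights $\zeta_i,\alpha_v,\beta$. If $u$ has weight $\rho\geq-|m|$, then by \eqref{Gamma} every monomial of $\Gamma(m,u)$ has weight at least $|m|(1-\rho)/2-c_\rho$, with $c_\rho$ independent of $m$. This bound eventually applies to all factors of $F_1,\dots,F_n$, provided that for all $i$ and $v\in\{i-1,i\}$,
\begin{align}\label{admissible}
\zeta_i\pm\alpha_v\geq0\ \text{ if }j_i\pm a_v/2=0,\qquad \pm\beta-\zeta_i\geq0\ \text{ if }j_i=\pm b/2.
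\end{align}
Let $M_i^\pm(a)=\frac12(|j_i+\frac a2|\pm|j_i-\frac a2|)$. Then $M_i^+(a)=\max(|j_i|,|a|/2)$, while $M_i^-$ is odd and $|M_i^-(a)|\leq|a|/2$. Adding the bounds, we see that the order is at least $(L_0+L+o(1))|\mathbf m|$, where
\begin{align*}
L_0&=\sum_{i=1}^n\big(M_i^+(a_{i-1})+M_i^+(a_i)\big)-\sum_{v=0}^n|a_v|-|b|,\\
L&=\sum_{i=1}^n\sum_{v=i-1}^{i}\Big(\zeta_i\big(M_i^+(b)-M_i^+(a_v)\big)+\beta M_i^-(b)-\alpha_vM_i^-(a_v)\Big)-\sum_{v=0}^n\alpha_vr_va_v-\beta r_Bb.
\end{align*}
To reach a contradiction, it suffices to satisfy \eqref{admissible} with $L_0+L>0$. Weights not mentioned below are zero.

(1) Suppose that $|a_v|\notin\{0,|b|\}$ for some $v$. Choose such a $v$ with $|a_v|$ maximal, and let $\alpha_v=-t\,\mathrm{sgn}(a_v)$ with $t>0$. Let $\zeta_i=t$ if $i\in\{v,v+1\}$ and $|j_i|=|a_v|/2$. Then \eqref{admissible} holds. If $\zeta_i=t$, then $M_i^+(b)\geq M_i^+(a_{v'})$ for all $v'$, by maximality. Hence $L\geq t(r_v-1)|a_v|$, and we take $t$ large.

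(2) Suppose that $b\neq0$ and all $a_v\in\{0,\pm b\}$. Let $\beta=t$ and $\alpha_v=ta_v/b$, and let $\zeta_i=\pm t$ if $j_i=\pm b/2$. Then \eqref{admissible} holds with equality for every real $t$, and the terms of $L$ containing $\zeta_i$ vanish. By \eqref{slopes},
$$L=tb\Big(-\frac1{12}+\sum_{v:\,a_v=0}\Big(r_v+\sum_i\frac{M_i^-(b)}{b}\Big)\Big),$$
where $i$ runs over the one or two blocks meeting $T_v$. The factor multiplying $tb$ is either $-\frac1{12}$ or greater than $8$. So $L$ can be made arbitrarily large.

(3) If $b$ and all $a_v$ vanish, then $L_0=2\sum_i|j_i|>0$.
\end{proof}

By \eqref{integral}, we have $I_\T^{(x,k)}=I_\T^{(-x,-k)}$. Hence \eqref{Z-defn} becomes
$$Z_n=\sum_kp^{-k}I_\T^{(0,k)}-\sum_k(-1)^kI_\T^{(2,k)}.$$
Lemma \ref{lem-conv} allows us to rearrange \eqref{filled}, and we get
$$\sum_kp^{-k}I_\T^{(0,k)}\tau^k=\sum_{\mathbf m}W(\mathbf m),\qquad \sum_kI_\T^{(2,k)}X^k=\sum_{\mathbf m}V(\mathbf m).$$
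Suppose that every $W(\mathbf m)$ is regular. Then both of these sums are regular, so each power of $p$ occurs for only finitely many $k$. In this case $Z_n$ converges, and
\begin{align}\label{Z-WV}
Z_n=\sum_{\mathbf m}\big(W(\mathbf m)|_{\tau=1}-V(\mathbf m)|_{X=-1}\big).
\end{align}

\section{Explicit evaluations for the three examples}\label{sec-examples}

Example $n$ is the knot exterior $N_n$. We start with some reductions common to all $n$.

When $x=0$ and $X=\tau/p$, the function $G_j(z)$ is the product of $\Gamma(m,\tau u)\Gamma(m,qu/\tau)$ over the two pairs $(m,u)=(-j\pm b/2,B^{\pm1}/z)$. Such a factor is regular if $m\neq0$, and for $m=0$ it equals
\begin{align}\label{m-zero}
\frac{1-\tau/u}{1-\tau u}\cdot\frac{(q/(\tau u);q)_\infty(q\tau/u;q)_\infty}{(q\tau u;q)_\infty(qu/\tau;q)_\infty}.
\end{align}
If one of the two values of $m$ is zero, we apply \eqref{split-1}. If both are zero, we apply \eqref{split-2}. This gives $F_i=F_i'+F_i''$, where $F_i'$ comes from the first term on the right side and is regular. If neither is zero, we put $F_i'=F_i$ and $F_i''=0$.

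From \eqref{Gamma} we have the identity of meromorphic functions
$$\Gamma(m,u)\Gamma(m,qu)=-\Gamma(m+1,puX)\Gamma(m-1,pu/X)\big|_{X=-1}.$$
The two signs in a block cancel. It follows that $F_i'|_{\tau=1}$ is the value of $F_i$ at $x=2$ and $X=-1$. For $\E\subseteq\{1,\dots,n\}$, let
$$W_\E(\mathbf m):=\Big\langle\prod_{i\in\E}F_i''\prod_{i\notin\E}F_i'\Big\rangle.$$
Then $W=\sum_\E W_\E$, the term $W_\emptyset$ is regular, and $W_\emptyset|_{\tau=1}=V|_{X=-1}$. By \eqref{Z-WV}, if all $W_\E(\mathbf m)$ are regular, then $Z_n$ converges and
\begin{align}\label{Z-E}
Z_n=\sum_{\mathbf m}\sum_{\E\neq\emptyset}W_\E(\mathbf m)|_{\tau=1}.
\end{align}

\begin{lemma}\label{lem-b}
If $b\neq0$ and $\E\neq\emptyset$, then $W_\E(\mathbf m)\equiv0$.
\end{lemma}
\begin{proof}
We may assume that $j_i=\eta_ib/2$ with $\eta_i=\pm1$ for all $i\in\E$. For such $i$,
$$F_i''=\sigma\CT_z\frac{g(z)}{1-\tau B^{\eta_i}/z},$$
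where $g(z)$ is a regular series times $E_{j_i,a_{i-1}}(z,A_{i-1})E_{j_i,a_i}(z,A_i)$. The constant term is $g(\tau B^{\eta_i})$ minus the value of the principal part of $g$, and the latter is regular. The series $E_{j_i,a_v}$ is regular unless $a_v=\pm b$, in which case it has the single denominator $1-zA_v^{-\eta_ia_v/b}$. Put $u_v=BA_v^{-a_v/b}$. Then $F_i''$ is $\sigma$ times a regular series, divided by $1-\tau u_v^{\eta_i}$ for each $v\in\{i-1,i\}$ with $a_v=\pm b$.

Now extract a coefficient of $A_v$. The result is regular unless both $1-\tau u_v$ and $1-\tau/u_v$ occur. In that case it is $\sigma^{-1}$ times a regular series, because $\sigma P(\tau,u_v)=\sum_{l\in\Z}\tau^{|l|}u_v^l$. This case requires $v,v+1\in\E$, so it arises for at most $|\E|-1$ values of $v$. There are $|\E|$ factors $\sigma$, and one of them survives.
\end{proof}

We may therefore assume that $b=0$ and that $j_i=0$ for $i\in\E$. Then all $a_v$ are even and all exponents are integers. For $i\in\E$ we have
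\begin{align}\label{F-sing}
F_i''=\CT_{z_i}\Pi(z_i)\,U(z_i)\,E_{0,a_{i-1}}(z_i,A_{i-1})\,E_{0,a_i}(z_i,A_i).
\end{align}
Here $U(z)$ is the product of the last factors of \eqref{m-zero} for $u=B^{\pm1}/z$. It is regular, and it equals $1$ when $\tau=1$ and $z=B=\pm1$. The series $E_{0,a}$ is regular for $a\neq0$, and
\begin{align}\label{E00}
E_{0,0}(z,A)=P(z,A)\frac{(qA/z;q)_\infty(q/(Az);q)_\infty}{(qAz;q)_\infty(qz/A;q)_\infty}.
\end{align}
The last quotient is regular and equals $1$ at $z=\pm1$.

\begin{lemma}\label{lem-Psi}
For $v\in\{0,2,\dots,n\}$, the series $\Psi_v(z):=\langle E_{0,a_v}(z,A_v)\rangle_v$ is regular, and $\Psi_v(\pm1)=\delta_{a_v,0}$.
\end{lemma}
\begin{proof}
For $a_v=0$ this follows from \eqref{zero-flux}, \eqref{E00} and Lemma \ref{lem-CT}(1). Let $|a_v|=2m>0$ and $\eps=\pm1$. Then $E_{0,a_v}(\eps,A)=(\eps p)^mP(\eps q^{m/2},A)$, whose coefficient of $A^e$ is
$$c_e=(\eps p)^m(\eps q^{m/2})^{|e|}/(1-q^m).$$
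Take $e=r_va_v$, so that $|e|\geq2$. By \eqref{kernel}, $2\Psi_v(\eps)=(q^m+q^{-m})c_e-c_{e+2}-c_{e-2}=0$.
\end{proof}

\subsection{Example 1}
With one block we get the conjectured value.

\begin{theorem}\label{thm-1}
The sum $Z_1$ converges, and $Z_1=0$.
\end{theorem}
\begin{proof}
The only set to consider is $\E=\{1\}$. Apply $\langle\,\cdot\,\rangle_0$ to \eqref{F-sing}. If $a_1\neq0$, we get $\CT_{z_1}f\Pi(z_1)$ with $f$ regular. If $a_1=0$, we get $\CT_{z_1}f\Pi(z_1)P(z_1,A_1)$, and $\langle\,\cdot\,\rangle_1$ is the constant term in $A_1$. By Lemma \ref{lem-CT}(3) and (4), we have $W_\E\equiv0$ in both cases. The assertion follows from \eqref{Z-E}.
\end{proof}

\subsection{Example 2}
With two blocks, two factors $\Pi$ meet at the cusp $T_1$.

\begin{theorem}\label{thm-2}
The sum $Z_2$ converges, and $Z_2=2$.
\end{theorem}
\begin{proof}
First apply $\langle\,\cdot\,\rangle_0$ and $\langle\,\cdot\,\rangle_2$. If $|\E|=1$ or $a_1\neq0$, then $W_\E\equiv0$ by Lemma \ref{lem-CT}(3) and (4), as in Example 1. If $\E=\{1,2\}$ and $a_1=0$, then by \eqref{zero-flux} and \eqref{F-sing},
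\begin{align}\label{two-poles}
W_\E=\CT_{z_1,z_2,B,A_1}\Psi_0(z_1)\Psi_2(z_2)\prod_{i=1}^2\Pi(z_i)U(z_i)E_{0,0}(z_i,A_1).
\end{align}
By \eqref{E00} and Lemma \ref{lem-CT}(4), this series is regular, and its value at $\tau=1$ is
\begin{align}\label{two-value}
\Psi_0(1)\Psi_2(1)+\Psi_0(-1)\Psi_2(-1).
\end{align}
By Lemma \ref{lem-Psi}, this is $2$ if $a_0=a_2=0$ and is zero otherwise. So only $\mathbf m=0$ contributes to \eqref{Z-E}, and it contributes $2$.
\end{proof}

\begin{rem}
The effect is visible at order zero. For $\mathbf m=0$ and $q=0$, each block gives $\sigma\big(P(\tau A_1,B)+P(\tau/A_1,B)-1\big)$ once its end cusp is filled. Every coefficient of this function in $A_1$ and $B$ vanishes at $\tau=1$. Nevertheless, the constant term of its square is $2-\sigma^2$.
\end{rem}

\subsection{Example 3}
A third block makes the value depend on $q$.

\begin{theorem}\label{thm-3}
The sum $Z_3$ converges, and $Z_3=-2+4q+O(q^{3/2})$.
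\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm-2} still applies if $F_2'$ or $\Psi_2$ is replaced by another regular series, which may also depend on $B$ and $\tau$. In \eqref{two-value}, the replacement of $\Psi_2$ is then evaluated at $\tau=1$ and $z_2=B=\pm1$. We reduce to this situation by eliminating $A_3$, $A_2$ and $z_3$.

(1) Suppose that $3\in\E$. Applying $\langle\,\cdot\,\rangle_3$ produces the regular factor $\Psi_3(z_3)$. If $2\notin\E$ or $a_2\neq0$, then at most one factor $P(\,\cdot\,,A_2)$ is present. By Lemma \ref{lem-CT}(1), no denominator in $z_3$ other than that of $\Pi(z_3)$ remains after applying $\langle\,\cdot\,\rangle_2$. By Lemma \ref{lem-CT}(3), the constant term in $z_3$ then gives $\sigma$ times a regular factor. Hence $W_\E\equiv0$.

Now let $2\in\E$ and $a_2=0$. By Lemma \ref{lem-CT}(2) and (3),
$$\CT_{z_3}\Pi(z_3)U(z_3)\Psi_3(z_3)\big\langle E_{0,0}(z_2,A_2)E_{0,0}(z_3,A_2)\big\rangle_2\equiv g\,\Pi(1/z_2),$$
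where $g$ is regular and equals $\Psi_3(\eps)$ at $\tau=1$, $z_2=B=\eps$. The error in this congruence again contributes a term $\equiv0$. We multiply by $\Pi(z_2)$ and use \eqref{PiPi}. In the term containing $-z_2^2\Pi(1/z_2)$, all denominators involving $z_2$ expand in positive powers of $z_2$. Its constant term in $z_2$ is thus $\sigma$ times a regular series, and its contribution is $\equiv0$. The other term is that of Example 2 with $\Psi_2$ replaced by $-z_2^{-2}g$. So $W_\E$ is regular. By \eqref{two-value} and Lemma \ref{lem-Psi}, its value at $\tau=1$ is $-2$ if $\E=\{1,2,3\}$ and $\mathbf m=0$, and is zero otherwise.

(2) Suppose that $3\notin\E$. We are in the situation of Example 2, with $F_2'$ multiplied by $\langle F_3'\rangle_3$ and with $\Psi_2$ replaced by
$$\Phi(z_2):=\big\langle E_{0,a_2}(z_2,A_2)\langle F_3'\rangle_3\big\rangle_2.$$
This series is regular by Lemma \ref{lem-CT}(1). Hence all $W_\E$ are regular and $Z_3$ converges. Combining \eqref{Z-E}, \eqref{two-value} and part (1), we obtain
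\begin{align}\label{Z3}
Z_3=-2+\sum_{\eps=\pm1}\ \sum_{a_2,a_3,j_3}\Phi(\eps)\big|_{\tau=1,\,B=\eps}.
\end{align}

(3) We compute \eqref{Z3} modulo $p^3$. Set $\tau=1$ and $B=\eps$, so that $F_3'$ is given by \eqref{F-defn} with $x=2$ and $X=-1$.

Suppose first that $(a_2,a_3)\neq(0,0)$. Give $p$ weight $1$, give $z_3$ weight $\frac12$, and give $A_v$ weight $-\frac12\mathrm{sgn}(a_v)$ for $v=2,3$. The second argument of each $\Gamma$ in $F_3'$ has weight in $[0,1]$, so all monomials of $F_3'$ have nonnegative weight. The same holds for $E_{0,a_2}(\eps,A_2)$ if $a_2\neq0$, by the formula in the proof of Lemma \ref{lem-Psi}. If $a_2=0$, we use Lemma \ref{lem-CT}(1) instead. It follows that the order of $\Phi(\eps)$ is at least
$$\sum_{v=2,3:\ a_v\neq0}\Big(\frac{r_v|a_v|-2}{2}-|a_v|\Big)\geq3.$$

Now let $a_2=a_3=0$. If $j_3=0$, then $F_3'=\CT_zz^2U(z)E_{0,0}(z,A_2)E_{0,0}(z,A_3)$. Each factor $z^{-1}$ here comes with at least one factor $q$, so $F_3'=O(q^2)$. If $j=j_3\neq0$, then by \eqref{Gamma},
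$$E_{j,0}(z,A)=(p/z)^{|j|}(1+O(p)),\qquad G_j(z)=z^{2|j|}(1+O(p)),$$
and so $F_3'=q^{|j|}(1+O(p))$. Thus $\sum_{j_3}F_3'=2q+O(p^3)$. By \eqref{zero-flux} and Lemma \ref{lem-CT}(1), each $\eps$ contributes $2q+O(p^3)$ to \eqref{Z3}.
\end{proof}

Together with Lemmas \ref{lem-S3} and \ref{lem-tri}, these three theorems prove Theorem \ref{thm-main}.

We end with two comments. First, we may replace $\frac1{12}$ in \eqref{slopes} by $\frac1{12}-l$ for any integer $l\geq1$. The factor multiplying $tb$ in the proof of Lemma \ref{lem-conv} is then positive, and we get the same three evaluations for a lens space of order $12l-1$. Second, none of the closed manifolds considered here is hyperbolic. Our examples therefore do not decide whether convergent sums \eqref{Z-defn} can differ for a hyperbolic $M$.

\begin{thebibliography}{99}

\bibitem{BS} A.I. Bobenko and B.A. Springborn, A discrete Laplace--Beltrami operator for simplicial surfaces, Discrete Comput. Geom. 38 (2007), 740--756.

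\bibitem{Celoria} D. Celoria, A note on the tetrahedral index and the Hahn--Exton $q$-Bessel function, arXiv:2510.26079.

\bibitem{CHR} D. Celoria, C.D. Hodgson and J.H. Rubinstein, The 3D index and Dehn filling, arXiv:2509.09886.

\bibitem{CGK} S. Choi, D. Gang and H.-C. Kim, Infrared phases of 3D class R theories, arXiv:2206.11982.

\bibitem{CT} F. Costantino and D. Thurston, 3-manifolds efficiently bound 4-manifolds, J. Topol. 1 (2008), 703--745.

\bibitem{DGG} T. Dimofte, D. Gaiotto and S. Gukov, 3-manifolds and 3d indices, Adv. Theor. Math. Phys. 17 (2013), 975--1076.

\bibitem{Gang} D. Gang, Quantum approach to Dehn surgery problem, arXiv:1803.11143.

\bibitem{GJKL} D. Gang, K. Jeong, T. Kim and S. Lee, Refined 3D index, arXiv:2604.17449.

\bibitem{GY} D. Gang and K. Yonekura, Symmetry enhancement and closing of knots in 3d/3d correspondence, J. High Energy Phys. 07 (2018), 145.

\bibitem{Garoufalidis} S. Garoufalidis, The 3D index of an ideal triangulation and angle structures (with an appendix by S. Zwegers), Ramanujan J. 40 (2016), 573--604.

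\bibitem{GHHR} S. Garoufalidis, C.D. Hodgson, N.R. Hoffman and J.H. Rubinstein, The 3D-index and normal surfaces, Illinois J. Math. 60 (2016), 289--352.

\bibitem{GHRS} S. Garoufalidis, C.D. Hodgson, J.H. Rubinstein and H. Segerman, 1-efficient triangulations and the index of a cusped hyperbolic 3-manifold, Geom. Topol. 19 (2015), 2619--2689.

\bibitem{GK} S. Garoufalidis and R. Kashaev, A meromorphic extension of the 3D index, Res. Math. Sci. 6 (2019), Paper No. 8.

\bibitem{GS} F. Gu\'eritaud and S. Schleimer, Canonical triangulations of Dehn fillings, Geom. Topol. 14 (2010), 193--242. Section numbers refer to arXiv:0805.1359.

\bibitem{KR} E. Kang and J.H. Rubinstein, Ideal triangulations of 3-manifolds II: taut and angle structures, Algebr. Geom. Topol. 5 (2005), 1505--1533.

\bibitem{KSV} C. Krattenthaler, V.P. Spiridonov and G.S. Vartanov, Superconformal indices of three-dimensional theories related by mirror symmetry, J. High Energy Phys. 06 (2011), 008.

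\bibitem{TV} J. Teschner and G. Vartanov, $6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories, Lett. Math. Phys. 104 (2014), 527--551.

\bibitem{Thurston} W.P. Thurston, The Geometry and Topology of Three-Manifolds, lecture notes, Princeton University, 1978--1981.

\end{thebibliography}

\end{document}
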